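\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Closed biconservative hypersurfaces in space forms: structure and embedded examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the closed biconservative hypersurfaces with non-constant mean curvature (non-CMC) of the space forms $N^n(\rho)$, in every dimension and with no assumption of symmetry or curvature. There are none for $\rho\leq 0$. In the sphere, they are the unions of the leaves of a codimension two isoparametric foliation along a closed profile curve with non-constant curvature. We then prove that $\Sp^n$ contains embedded ones if and only if $n\geq 4$, and in that case infinitely many. Embedded non-CMC biconservative hyperspheres exist for $4\leq n\leq 19$ and for every even $n\geq 4$.
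\end{abstract}

\maketitle

\section{Introduction}

Let $N^n(\rho)$, $n\geq 3$, be the simply connected space form of curvature $\rho$. A hypersurface $M^{n-1}$ of $N^n(\rho)$, with shape operator $A$ and mean curvature $H=\trace A/(n-1)$, is \emph{biconservative} if
\begin{equation}\label{bic}
2A(\grad H)+(n-1)H\grad H=0\,.
\end{equation}
This equation says that the stress-energy tensor of the bienergy is divergence-free, \cite{CMOP}. Hypersurfaces of constant mean curvature (CMC) satisfy it trivially, and it was asked in \cite{FLO} whether there are other closed, i.e.\ compact without boundary, solutions.

For surfaces, the answer is due to Montaldo and P\'ampano, \cite{MP}. Closed non-CMC biconservative surfaces do not exist when $\rho\leq 0$, while $\Sp^3$ contains a discrete biparametric family of them and none that is embedded. Their starting point is that these surfaces are rotational, which is no longer true in higher dimension.

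For $n\geq 4$, the known results need either symmetry or additional hypotheses. Closed rotational examples were found in \cite{MOP}, and again they are never embedded. Montaldo, Oniciuc, Ratto and Siffert, \cite{MORS}, completed the rotational classification and reduced \eqref{bic}, for the Hsiang--Lawson actions, to a geodesic equation in the orbit space. By transferring Hsiang's minimal hyperspheres, they obtained embedded non-CMC biconservative hyperspheres in $\Sp^n$ for $n=8,11,14,17$. To our knowledge, these are the only closed embedded examples in the literature. Rigidity theorems under further hypotheses can be found in \cite{AK,FLO,K}. On the local side, Bibi, Soret and Ville, \cite{BSV}, showed that in Euclidean space the regular level sets of $H$ are isoparametric.

In this paper we remove all additional hypotheses. The leaf space of a codimension two isoparametric foliation of $\Sp^n$ is a hemisphere, a lune or a triangle $\Delta$ in the round sphere $(\Sp^2,g_o)$ (see \S 2). Let $V$ be the volume of the leaves. A \emph{profile curve} is a geodesic of the metric $V^{2/3}g_o$ on the interior of $\Delta$. We call it \emph{closed} if it is either a closed geodesic, or an arc whose two ends reach $\partial\Delta$ orthogonally, away from the vertices. The union of the leaves over a profile curve $\gamma$ is denoted by $M_\gamma$. Our first result is the following.

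\begin{thm}\label{structure}
Let $M$ be a closed connected non-CMC biconservative hypersurface immersed in $N^n(\rho)$. Then $\rho>0$, and the image of $M$ is $M_\gamma$, where $\gamma$ is a closed profile curve, with non-constant curvature in $\Sp^2$, of a codimension two isoparametric foliation.

Conversely, every such $M_\gamma$ is a closed non-CMC biconservative hypersurface, and it is embedded if and only if $\gamma$ is simple.
\end{thm}

In particular, by Alexandrov's theorem \cite{Al}, the only closed embedded biconservative hypersurfaces of $\R^n$ and $\mathbb{H}^n$ are the round spheres. The proof of Theorem \ref{structure} has two ingredients: a local theorem in the sphere (Theorem \ref{local}), and a continuation argument across the critical set of $H$ (Proposition \ref{continuation}).

Next, we show that the absence of embedded examples in $\Sp^3$ is peculiar to that dimension.

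\begin{thm}\label{embedded}
The space form $N^n(\rho)$ contains a closed embedded non-CMC biconservative hypersurface if and only if $\rho>0$ and $n\geq 4$. In that case, it contains infinitely many pairwise non-congruent ones diffeomorphic to $\Sp^1\times\Sp^{n-2}$.
\end{thm}

\begin{thm}\label{spheres}
If $4\leq n\leq 19$, or if $n\geq 4$ is even, then $\Sp^n$ contains an embedded non-CMC biconservative hypersurface diffeomorphic to $\Sp^{n-1}$. There are infinitely many pairwise non-congruent ones if $4\leq n\leq 19$, or if $n$ is even and $4\leq n\leq 42$.
\end{thm}

The proofs of these two theorems adapt the shooting method developed for minimal hypersurfaces by Hsiang, \cite{H1,H2}, and Tomter, \cite{To}, and extended to isoparametric foliations by Ferus and Karcher, \cite{FK}. The statements cannot be transferred from the minimal case, because our equation corresponds to fractional multiplicities. We do not list all the closed profile curves, and we leave open the existence of embedded non-CMC biconservative hyperspheres for odd $n\geq 21$.

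\section{Biconservative Hypersurfaces and Profile Curves}

We normalise $\rho\in\{0,\pm 1\}$ and regard $N^n(\rho)$ as the unit sphere, the hyperboloid or the affine hyperplane $\{y_0=1\}$ of $\R^{n+1}$. Let $\varphi:M\to N^n(\rho)$ be a smooth biconservative hypersurface. After passing to a double cover, it has a unit normal field $\eta$. With $\lambda=-(n-1)H/2$, we have
\begin{equation}\label{lambda}
\trace A=-2\lambda\,,\qquad A(\grad\lambda)=\lambda\grad\lambda\,.
\end{equation}
On the open set $U=\{\grad\lambda\neq 0\}$ we put $E=\grad\lambda/\lvert\grad\lambda\rvert$.

\subsection{Level Sets of the Mean Curvature}
The following facts are well known (see \cite{BSV,HV} for $\rho=0$).

\begin{lem}\label{basic}
On $U$, the integral curves of $E$ are geodesics of $M$, and $E$ is an eigenvector of $\Hess\lambda$. Moreover, $E$ and $\eta$ are parallel normal fields along the level sets of $\lambda$.
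\end{lem}

\begin{proof}
For any $Y$ we have $(\nabla_YA)E=(Y\lambda)E+(\lambda-A)\nabla_YE$. If $X\perp E$, the Codazzi equation gives $\langle(\nabla_EA)E,X\rangle=\langle(\nabla_XA)E,E\rangle=X\lambda=0$. Hence $(\lambda-A)\nabla_EE=0$. If $\lambda$ had constant multiplicity at least two on an open subset of $U$, a unit eigenfield $X\perp E$ would give
$$E\lambda=\langle(\nabla_EA)X,X\rangle=\langle(\nabla_XA)E,X\rangle=0\,,$$
which is false. Thus $\lambda$ is simple on a dense subset of $U$, and $\nabla_EE=0$. It follows that $\nabla_E\grad\lambda$ is a multiple of $E$. The last claim holds because $\langle AX,E\rangle=0$ for $X\perp E$.
\end{proof}

Let $\Sigma$ be a connected open part of a level set of $\lambda$ in $U$. For $p\in\Sigma$, define $\Phi_p:\R^3\to\R^{n+1}$ by
$$\Phi_p\,y=y_0\,\varphi(p)+y_1\,E(p)+y_2\,\eta(p)\,.$$
The differential of $p\mapsto\Phi_p\,y$ is the symmetric Codazzi tensor $B_y=y_0\,{\rm Id}+y_1\nabla E-y_2A$ of $\Sigma$. These tensors commute, by the Ricci equation. Therefore $T_p\Sigma$ is an orthogonal sum of subspaces $\mathcal{E}_i$, of dimensions $m_i$, such that
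\begin{equation}\label{forms}
d_X(\Phi\,y)=\ell_i(y)X\,,\qquad X\in\mathcal{E}_i\,.
\end{equation}
Here the $\ell_i$ are distinct linear forms on $\R^3$, depending on $p$, with $\ell_i(1,0,0)=1$. We put $P_p(y)=\det B_y=\prod_i\ell_i(y)^{m_i}$. The submanifold $\Sigma$ is \emph{isoparametric} if the forms $\ell_i$ and their multiplicities, or equivalently the polynomial $P_p$, do not depend on $p$.

We shall need to follow certain curves across the lines $\ell_i=0$. This is done with the next lemma, which is of classical type.

\begin{lem}\label{wall}
Let $\mu>0$ and let $\psi(z,t)$ be real analytic near $(z_o,0)$. On each side of $t=0$ there is a unique germ of $C^1$ graph $z=z(t)$, with $z(0)=z_o$ and $z'(0)=0$, which is a geodesic of $\lvert t\rvert^{2\mu}e^{2\psi}(dz^2+dt^2)$ for $t\neq 0$. The two germs form one analytic graph, which depends analytically on $z_o$ and on any analytic parameters in $\psi$. If $\psi$ is even in $t$, so is $z$.
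\end{lem}

\begin{proof}
With $w=z'/\sqrt{1+z'^2}$, the geodesic equation is $w'+\mu w/t=G(t,z,w)$, where $G=\psi_z\sqrt{1-w^2}-\psi_t\,w$. The problem is thus equivalent to
$$z(t)=z_o+\int_0^t\frac{w}{\sqrt{1-w^2}}\,,\qquad w(t)=t\int_0^1\tau^\mu\,G\big(\tau t,z(\tau t),w(\tau t)\big)\,d\tau\,.$$
For small $\lvert t\rvert$, the right-hand side is a contraction on a ball of continuous functions, on either side of $0$. It is also a contraction on a ball of bounded holomorphic functions of $t$, $z_o$ and the parameters. Evenness follows from uniqueness.
\end{proof}

Let $\sigma_p(s)$ be the geodesic of $M$ with initial velocity $E(p)$. An interval $I$, containing $0$ in its interior, is called \emph{adapted} if, for all $p\in\Sigma$ and $s\in I$, we have $A\sigma_p'=\lambda\sigma_p'$ and $\grad\lambda$ is a multiple of $\sigma_p'$. By Lemma \ref{basic}, small intervals are adapted whenever $\Sigma$ is compact or sufficiently small.

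\begin{prop}\label{profile}
On an adapted interval $I$, the function $\kappa(s)=\lambda(\sigma_p(s))$ is non-constant and independent of $p$. Let $\gamma\subset N^2(\rho)\subset\R^3$ be the curve with Frenet equations
\begin{equation}\label{frenet}
\gamma'=T\,,\qquad T'=\kappa\nu-\rho\gamma\,,\qquad \nu'=-\kappa T\,,
\end{equation}
whose frame $(\gamma,T,\nu)$ at $s=0$ is the standard basis. Then, for every $p\in\Sigma$:
\begin{itemize}
\item[(a)] $\varphi(\sigma_p(s))=\Phi_p\gamma(s)$.
\item[(b)] If $\ell_i(\gamma(s))=0$, then $\ell_i(\nu(s))=0$ and $\ell_i(T(s))\neq 0$. In particular, at most one form vanishes at $\gamma(s)$.
\item[(c)] Where no $\ell_i(\gamma)$ vanishes, the eigenvalues of $A$ are $\kappa$ and $-\ell_i(\nu)/\ell_i(\gamma)$, those of $\Hess\lambda$ are $\kappa''$ and $\kappa'\ell_i(T)/\ell_i(\gamma)$, and
\begin{equation}\label{eq}
3\kappa=\sum_i m_i\frac{\ell_i(\nu)}{\ell_i(\gamma)}=\partial_\nu\log\lvert P_p\rvert\,.
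\end{equation}
\item[(d)] $\gamma$ is real analytic on $I$, including any endpoint which belongs to $I$.
\end{itemize}
\end{prop}

\begin{proof}
For $X\in T_p\Sigma$, the variation field $J=d_X\sigma(s)$ is orthogonal to $\sigma_p'$ by the Gauss lemma. Hence $J\lambda=0$, and $\kappa$ is independent of $p$. Also, $\kappa'(0)\neq 0$. Along $\sigma_p$, the frame $(\varphi,\sigma_p',\eta)$ satisfies \eqref{frenet}, so it equals $(\Phi_p\gamma,\Phi_pT,\Phi_p\nu)$. This gives (a).

Let $X\in\mathcal{E}_i$. Differentiating $\varphi$, $\eta$ and $\grad\lambda=\kappa'\,\Phi_pT$ with respect to $p$, we obtain from \eqref{forms}, as vectors of $\R^{n+1}$,
$$J=\ell_i(\gamma)X\,,\qquad AJ=-\ell_i(\nu)X\,,\qquad \nabla_J\grad\lambda=\kappa'\ell_i(T)X\,.$$
Together with $\trace A=-2\kappa$, these formulas give (b) and (c).

Equation \eqref{eq} says that $\gamma$ is a geodesic of $\lvert P_p\rvert^{2/3}$ times the metric of $N^2(\rho)$. Thus $\gamma$ is analytic where $P_p(\gamma)\neq 0$. At the remaining points, (b) shows that $\gamma$ meets a single line $\ell_i=0$, orthogonally. There we apply Lemma \ref{wall}, with $\mu=m_i/3$, in isothermal coordinates in which this line is $t=0$.
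\end{proof}

\subsection{Isoparametric Foliations}
We recall the following results of Terng, \cite{Te} (see also \cite[Chapter 6]{PT}). A connected isoparametric submanifold of codimension two of $\Sp^n$ is an open part of a unique closed connected embedded one, $L$. The normal bundle of $L$ has a global parallel orthonormal frame, so $\Phi_p$, $\ell_i$ and $P$ are defined on $L$ as above. Moreover:
\begin{itemize}
\item The \emph{leaves} $L_y=\{\Phi_p\,y\,;\,p\in L\}$, $y\in\Sp^2$, are closed embedded submanifolds which partition $\Sp^n$.
\item The reflections in the great circles $\ell_i=0$ generate a finite group $W$, which permutes these circles and preserves the multiplicities. We have $L_y=L_{y'}$ if and only if $y'\in Wy$. The leaf space is therefore the closed chamber $\Delta=\{y\in\Sp^2\,;\,\ell_i(y)\geq 0\text{ for all }i\}$.
\item The map $L\to L_y$ is a diffeomorphism if $y$ is interior to $\Delta$. If $y$ lies on exactly one circle $\ell_i=0$, it is a bundle whose fibres are round spheres of dimension $m_i$ tangent to $\mathcal{E}_i$.
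\end{itemize}
By \eqref{forms}, the volume $V$ of $L_y$ is a constant multiple of $P(y)$ in the interior of $\Delta$. Hence profile curves are exactly the solutions of \eqref{eq}. For the Hsiang--Lawson actions, this description is \cite[Theorem 1.1]{MORS}.

\begin{prop}\label{converse}
If $\gamma$ is a closed profile curve, then $M_\gamma$ is a closed immersed biconservative hypersurface. It is CMC if and only if $\kappa$ is constant, and embedded if and only if $\gamma$ is simple.
\end{prop}

\begin{proof}
Over the interior of $\Delta$, the map $(p,s)\mapsto\Phi_p\gamma(s)$ is an immersion with unit normal $\Phi_p\nu(s)$. Its principal curvatures are those of Proposition \ref{profile}(c), and $\partial_s$ is a principal direction for $\kappa$. By \eqref{eq}, equations \eqref{lambda} hold with $\lambda=\kappa(s)$.

Suppose that $\gamma$ ends at $y_o$, on the side $\ell_i=0$, and let $e$ be a unit vector orthogonal to $\ker\ell_i$. By Lemma \ref{wall}, near $y_o$ the curve has the form $G(t^2)+te$, with $G$ analytic and $\ker\ell_i$-valued. By \eqref{forms}, along a fibre of $L\to L_{y_o}$ the vector $\Phi_pG(t^2)$ is constant, while $\Phi_pe$ describes the unit sphere of a space of dimension $m_i+1$. These spaces form a vector bundle over $L_{y_o}$, and $\zeta\mapsto\Phi_pG(\lvert\zeta\rvert^2)+\zeta$ is a regular parametrisation of $M_\gamma$ near the zero section. Equation \eqref{bic} extends there by continuity.

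Finally, distinct leaves are disjoint, and the self-intersections of a geodesic are transversal. This proves the last claim.
\end{proof}

\section{Characterisation of the Level Sets as Isoparametric Submanifolds}

This section is local. We prove the spherical counterpart of the Euclidean result of \cite{BSV}, on which the argument does not rely.

\begin{thm}\label{local}
Let $M$ be a biconservative hypersurface of $\Sp^n$. Then, on the set where $\grad H\neq 0$, the connected components of the level sets of $H$ are isoparametric submanifolds of $\Sp^n$.
\end{thm}

The idea is that a single curve $\gamma$ satisfies \eqref{eq} for every $p$. If the forms $\ell_i$ varied, this would force $\gamma$ to be algebraic, and we could then compare the poles of the two sides of \eqref{eq}.

\subsection{Proof of Theorem \ref{local}}
Take $\Sigma$ small, and let $\gamma$ be the analytic arc given by Proposition \ref{profile}. We extend the scalar product of $\R^3$ bilinearly to $\mathbb{C}^3$. Since $\kappa$ is not constant, $\gamma$ is not an arc of a circle. Hence, by \eqref{frenet},
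\begin{equation}\label{notcircle}
\langle v,T\rangle\not\equiv 0\quad\text{and}\quad\langle v,\nu\rangle\text{ is not constant,}\qquad\text{for all }v\in\mathbb{C}^3\setminus\{0\}\,.
\end{equation}

On an open dense subset of $\Sigma$, the $m_i$ are locally constant and the $\ell_i$ and $\mathcal{E}_i$ are smooth. Suppose that $P_p$ is not constant. Then there are an index $j$ and an integral curve $p(t)$ of a section $X$ of $\mathcal{E}_j$, along which some form varies. We denote $t$-derivatives by a dot. For $i\neq j$ and a unit section $Y$ of $\mathcal{E}_i$, the Codazzi equation $\langle(\nabla_XB_y)Y,Y\rangle=\langle(\nabla_YB_y)X,Y\rangle$ reads
\begin{equation}\label{codazzi}
\dot\ell_i=\langle\nabla_YX,Y\rangle\,(\ell_j-\ell_i)\,.
\end{equation}
We identify each $\ell_i(t)$ with the line it defines in $\mathbb{CP}^2$. After shrinking the interval of $t$, each line is either constant or \emph{moving}. The latter means that $\dot\ell_i$ never vanishes and that the lines $\ell_i(t)$ are pairwise distinct. Note that $\dot\ell_i$ is then not proportional to $\ell_i$, because $\dot\ell_i(1,0,0)=0$.

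\medskip\noindent\emph{Step 1. The curve $\gamma$ is algebraic.}
The rational function $u_t=\sum m_i\dot\ell_i/\ell_i$ on $\mathbb{CP}^2$ has a simple pole along each moving line. Differentiating \eqref{eq} in $t$, we get $du_t(\nu)=0$ along $\gamma$. Fix $t_o$ and put $u=u_{t_o}$. Then $du\wedge du_t$ vanishes along $\gamma$, and we are done unless this form vanishes identically for every $t$.

In that case, its leading polar part shows that $u$ is constant along infinitely many lines $\ell_i(t)$. Each value of $u$ is taken along finitely many lines only, and two lines with different values meet at one of the finitely many indeterminacy points of $u$. So infinitely many of these lines pass through one point $[v]$. Regarding $u$ as a homogeneous function on $\mathbb{C}^3$, we deduce that $du(v)\equiv 0$. Along $\gamma$, the form $du$ thus annihilates $\gamma$, $\nu$ and $v$. By \eqref{notcircle}, $\gamma$ lies in the proper algebraic set $\{du=0\}$.

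\medskip\noindent\emph{Step 2. The poles of \eqref{eq}.}
Let $C\subset\mathbb{CP}^2$ be the irreducible curve containing $\gamma$. It is not a line. Let $Z\subset C$ be the finite set formed by the singular points, the points of the conic $\langle y,y\rangle=0$, and the points whose tangent line is tangent to this conic. Near any point of $C\setminus Z$, the curve has a holomorphic parametrisation with $\langle\gamma,\gamma\rangle=\langle\gamma',\gamma'\rangle=1$. Hence it has a holomorphic Frenet frame and curvature, unique up to signs. Equation \eqref{eq} does not depend on these signs, and $C\setminus Z$ is connected. Therefore \eqref{eq} holds on all of $C\setminus Z$, for every $t$.

Its left-hand side has no poles there. If some $\ell_i$ were tangent to $C$ at $q\in C\setminus Z$, then $\ell_i(\nu)\neq 0$ at $q$, and this line alone would give a pole of order at least two. So all intersections in $C\setminus Z$ are transversal, and the vanishing of the residue at $q$ gives
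\begin{equation}\label{residue}
\sum_{\ell_i(q)=0}m_i\frac{\ell_i(\nu)}{\ell_i(T)}=0\,.
\end{equation}

Shrinking the interval again, we may assume that the points of $C$ on a moving line are of two kinds: \emph{fixed points}, independent of $t$, and \emph{moving points} $q(t)\in C\setminus Z$, which are smooth in $t$ with $\dot q\neq 0$. We may also assume that each of them lies on a given $\ell_i(t)$ either for all $t$ or for no $t$.

Every moving line contains a moving point. Indeed, two of its positions share only one point. So, otherwise, infinitely many lines through a point $z$ would meet $C$ only at $z$, whereas the projection of $C$ from $z$ omits only finitely many values.

\medskip\noindent\emph{Step 3. The line $\ell_j$ is constant.}
Suppose that it moves, and let $q(t)$ be any moving point on it. If another line $\ell_i$ contained $q$, then \eqref{codazzi} would give $\dot\ell_i(q)=0$. Hence $\ell_i(\dot q)=0$, and $\ell_i$ would be tangent to $C$, which is impossible. So \eqref{residue} reduces to $\ell_j(\nu)=0$. That is, $\ell_j(t)$ is the normal line $\langle T,\cdot\rangle=0$ of $C$ at each of its moving points.

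Let $C'$ be the irreducible curve, in the dual plane, which is the closure of the set of normal lines of $C$. Consider a component of the incidence curve $\{(q,\ell)\in C\times C'\,;\,q\in\ell\}$ on which $q$ is not constant. Since $C$ is not a line, it projects onto $C'$, so it contains a pair $(q_t,\ell_j(t))$ for each $t$. For all but finitely many $t$, the point $q_t$ is a moving point, and then $\ell_j(t)$ is the normal line at $q_t$. The component is therefore the closure of the graph of the normal map.

Consequently, for a generic point $q=\gamma(s_o)$ of $C$, the pencil of lines through $q$ meets $C'$ at just one point, which is a smooth point of $C'$. The intersection is transversal, because $\langle T(s),\gamma(s_o)\rangle$ has a simple zero at $s_o$. By B\'ezout's theorem, $C'$ has degree one. Thus all the normal lines pass through one point, contradicting \eqref{notcircle}.

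\medskip\noindent\emph{Step 4. A first integral.}
Since $\ell_j$ is constant, \eqref{codazzi} shows that each moving line $\ell_i(t)$ turns about a constant real point $[v_i]$ of $\ell_j$, which we call its \emph{centre}. Let $q(t)$ be a moving point, and let $\mathcal{I}$ index the lines through it. All these lines move, and their centres are distinct. As $\ell_i$ is proportional to $\langle v_i\times q,\cdot\rangle$, equation \eqref{residue} becomes
$$\sum_{i\in\mathcal{I}}m_i\frac{\langle v_i,T\rangle}{\langle v_i,\nu\rangle}=0\,.$$
This holds along the arc $q(t)$, hence on all of $C$. Since $\nu'=-\kappa T$, we obtain along the real curve $\gamma$
\begin{equation}\label{integral}
\prod_{i\in\mathcal{I}}\langle v_i,\nu\rangle^{m_i}={\rm const}\neq 0\,.
\end{equation}
By \eqref{notcircle}, $\mathcal{I}$ has at least two elements, say $1$ and $2$.

The set of centres appearing in \eqref{integral} is the same for all moving points. Indeed, all the $v_i$ lie in the plane $\ker\ell_j$. If two sets were different, a quotient of suitable powers of the two products would be a non-constant rational function of $\langle v_1,\nu\rangle/\langle v_2,\nu\rangle$. This ratio would then be constant, contradicting \eqref{notcircle}. In particular, \emph{every moving point is joined by moving lines to both $[v_1]$ and $[v_2]$.}

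\medskip\noindent\emph{Step 5. Conclusion.}
Choose the signs of the $v_i$ so that $\langle v_i,\nu\rangle>0$ for $i\in\mathcal{I}$, and put $d=\sum_{\mathcal{I}}m_i$. On the wedge of $\R^3$ where all the $\langle v_i,\cdot\rangle$, $i\in\mathcal{I}$, are positive, consider
$$F(\zeta)=\prod_{i\in\mathcal{I}}\langle v_i,\zeta\rangle^{m_i/d}-c\,\lvert\zeta\rvert\,,$$
where $c>0$ is chosen so that $F(\nu)\equiv 0$. This function is homogeneous of degree one and concave, and its Hessian is negative definite transversally to the rays. It is negative on the boundary of the wedge, except at the origin. It is positive somewhere, because $\nu$ is not constant. Hence $K=\{F\geq 0\}$ is a convex cone over a closed analytic curve with non-vanishing curvature, and $\nu\subset\partial K$.

The dual cone of $K$ is then also bounded by the cone over an analytic strictly convex oval $O\subset\mathbb{RP}^2$. Since $\gamma$ is orthogonal to $\nu$ and $\nu'$, the oval contains $\gamma$. By analyticity, $O\subset C$. Moreover, $[v_1]$ and $[v_2]$ lie strictly inside $O$, because $\langle v_1,\cdot\rangle$ and $\langle v_2,\cdot\rangle$ are positive on $K\setminus\{0\}$.

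Take an affine chart containing $O$ in which $\ell_j$ is the horizontal axis and $[v_1]$ lies to the left of $[v_2]$. A moving line with one of these two centres meets $O$ once above and once below the axis. Both intersections are moving points, since the only possible fixed point of the line is its centre. Fix $t$ and, for $i=1,2$, let $\beta_i\in(0,\pi)$ be the least inclination of a moving line with centre $[v_i]$.

The line of inclination $\beta_2$ through $[v_2]$ meets $O$ above the axis at a point which is joined to $[v_1]$ by a moving line of smaller inclination. So $\beta_1<\beta_2$. The line of inclination $\beta_1$ through $[v_1]$ meets $O$ below the axis at a point which is joined to $[v_2]$ by a moving line of smaller inclination. So $\beta_2<\beta_1$. This contradiction proves that $P_p$ is constant. \hfill$\square$

\section{Closed Non-CMC Biconservative Hypersurfaces of Space Forms}

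In this section, $M$ is closed, connected and non-CMC, and $\rho$ is arbitrary. By Sard's theorem, we can take as $\Sigma$ a connected component of a non-empty regular level set of $\lambda$. It is compact. Equation \eqref{bic} gives no information where $\grad H=0$, so we must exclude that a CMC piece is attached along the critical set.

\begin{prop}\label{continuation}
The whole real line is an adapted interval.
\end{prop}

\begin{proof}
The maximal adapted interval is closed. Suppose that it has a finite right endpoint $s_o$ (the left one is treated in the same way), and put $t=s-s_o$. Along $\sigma_p$, write
$$\grad\lambda=f\sigma_p'+Y\,,\qquad Y\perp\sigma_p'\,.$$
For $t\leq 0$ we have $f=\kappa'$ and $Y=0$. By Proposition \ref{profile}(d), $\kappa'$ vanishes at $s_o$ to a finite order $k\geq 0$. By parts (b) and (c) of the same proposition, $\Hess\lambda=O(\lvert t\rvert^{k-1})$ along $\sigma_p$ as $t\to 0^-$. Both $f$ and $\Hess\lambda$ are smooth across $t=0$, and $\Sigma$ is compact. So Taylor's formula gives $\varepsilon,c,c'>0$ such that
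$$\lvert f\rvert\geq c\,t^k\,,\qquad\lvert\Hess\lambda\rvert\leq c'\,t^{k-1}\,,\qquad 0<t\leq\varepsilon\,,\quad p\in\Sigma\,.$$
These points belong to $U$. By Lemma \ref{basic}, $\Hess\lambda(\grad\lambda)=h\grad\lambda$ there, with $\lvert h\rvert\leq\lvert\Hess\lambda\rvert$. Since $\sigma_p$ is a geodesic, $Y'$ is the component of $\Hess\lambda(\sigma_p')$ orthogonal to $\sigma_p'$. Taking orthogonal components in the eigenvector equation, we find
$$f\,Y'=h\,Y-\big(\Hess\lambda(Y)\big)^\perp\,.$$
Hence $\lvert Y'\rvert\leq c''\lvert Y\rvert/t$, and $t^{-c''}\lvert Y\rvert$ is non-increasing. But $Y$ vanishes to infinite order at $t=0$, so $Y=0$ on $[0,\varepsilon]$. For $0<t\leq\varepsilon$, the vector $\sigma_p'$ is thus a multiple of $\grad\lambda\neq 0$, and $A\sigma_p'=\lambda\sigma_p'$ by \eqref{lambda}. This contradicts maximality.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}
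Let $D$ be the diameter of $M$. Every point of $M$ is joined to $\Sigma$ by a shortest geodesic, so it has the form $\sigma_p(s)$ with $\lvert s\rvert\leq D$. By Proposition \ref{continuation}, $\lambda=-\frac12\trace A$ is a principal curvature at every point. Therefore $A$ is nowhere definite. If $\rho\leq 0$, however, $A$ is definite at a point of $M$ farthest from a given point of $N^n(\rho)$. Hence $\rho>0$.

By Theorem \ref{local}, $\Sigma$ is isoparametric. Being compact, it covers a closed isoparametric submanifold $L$. By Proposition \ref{profile}(a), $\varphi(M)$ is the union of the leaves $L_{\gamma(s)}$, $s\in\R$. Let $\bar\gamma(s)\in\Delta$ be the point representing $L_{\gamma(s)}$. By \eqref{eq}, $\bar\gamma$ is a profile curve in the interior of $\Delta$. By Proposition \ref{profile}(b), it avoids the vertices and meets the sides orthogonally. By Lemma \ref{wall}, it retraces its path after each such meeting.

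It remains to see that $\bar\gamma$ is periodic. Choose $s_1>D$ with $\kappa'(s_1)\neq 0$, and write $\sigma_p(s_1)=\sigma_{p'}(s_2)$ with $\lvert s_2\rvert\leq D$. Both geodesics are tangent to the non-zero vector $\grad\lambda$ at this point. So $\bar\gamma(s_1+t)=\bar\gamma(s_2\pm t)$ for all $t$. That is, $\bar\gamma$ is periodic, or symmetric about a positive value of $s$. Starting from $s_1<-D$, we find that it is periodic, or symmetric about a negative value. Two different symmetries also produce a period.

Thus $\bar\gamma$ is a closed geodesic, or it runs back and forth along an arc with both ends on $\partial\Delta$. Its curvature is not constant, by Proposition \ref{profile}. The converse is Proposition \ref{converse}. \hfill$\square$

\begin{rem}
When $\Delta$ is a hemisphere, $L$ is a round sphere and $M_\gamma$ is rotational. This is the only possibility for $n=3$. The closed profile curves for this case are listed in \cite{MORS,MP}.
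\end{rem}

\section{Embedded Biconservative Hypersurfaces of Spheres}

Let $\Lambda_\theta$, $0<\theta<\pi/g$, be a parallel family of isoparametric hypersurfaces of $\Sp^{m+1}$, with $g\geq 2$ distinct principal curvatures. By \cite{Mu}, these are $\cot(\theta+j\pi/g)$, $0\leq j<g$, with alternating multiplicities $m_1$ and $m_2$, and $m=g(m_1+m_2)/2$. We shall use two families:
\begin{itemize}
\item the products $\cos\theta\,\Sp^{m_2}\times\sin\theta\,\Sp^{m_1}$, for which $g=2$;
\item the principal orbits of $SO(2)\times SO(l)$ in $\Sp^{2l-1}$, $l\geq 3$, for which $g=4$ and $(m_1,m_2)=(l-2,1)$.
\end{itemize}

Let $k\geq 0$ and $n=m+k+2$. For $k\geq 1$, the products $\sin r\,\Lambda_\theta\times\cos r\,\Sp^k$, $0<r<\pi/2$, are the regular leaves of an isoparametric foliation of $\Sp^n$, and $\Delta$ is a triangle. For $k=0$ we take $\sin r\,\Lambda_\theta\times\{\cos r\}$, $0<r<\pi$, and $\Delta$ is a lune. In both cases $g_o=dr^2+\sin^2r\,d\theta^2$ and, up to a constant factor,
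$$V=\sin^m r\,\cos^k r\,\sin^{m_1}(g\theta/2)\,\cos^{m_2}(g\theta/2)\,.$$
Put $\mu=m/3$ and $x=\log\tan(r/2)$, so that $\cos r=-\tanh x$. Then $V^{2/3}g_o=e^{2a(x)+2b(\theta)}(dx^2+d\theta^2)$, where
$$a'(x)=(\mu+1)\cos r-\frac{k\sin^2r}{3\cos r}\,,\qquad e^{3b(\theta)}=\sin^{m_1}(g\theta/2)\,\cos^{m_2}(g\theta/2)\,.$$
The function $a'$ decreases from $\mu+1$ and has a single zero $x_*$, which is $0$ if $k=0$. The function $b$ is strictly concave. At its maximum $\theta_*$ we have $\tan^2(g\theta_*/2)=m_1/m_2$, whence $b''(\theta_*)=-g\mu$.

A graph $\theta=\theta(x)$ is a profile curve if and only if
\begin{equation}\label{ode}
\theta''=(1+\theta'^2)\big(b'(\theta)-a'(x)\,\theta'\big)\,.
\end{equation}
With $\alpha=\arctan\theta'$, the phase space is the rectangle $\mathcal{R}=(0,\pi/g)\times(-\pi/2,\pi/2)$. The point $o=(\theta_*,0)$ corresponds to a constant solution. Along any solution, the function $Q=e^{b(\theta)}\cos\alpha$ satisfies
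\begin{equation}\label{Q}
dQ=a'(x)\,e^{b}\sin\alpha\;d\theta=a'(x)\,\theta'^2\,Q\;dx\,.
\end{equation}
The function $\log Q$ is strictly concave on $\mathcal{R}$, tends to $-\infty$ at the boundary and has its maximum at $o$. Let $Q_o=Q(o)$ and $\omega=\arg(\theta-\theta_*+\sqrt{-1}\,\alpha)$. Then $(Q,\omega)$ identifies the universal cover of $\mathcal{R}\setminus\{o\}$ with the strip $(0,Q_o)\times\R$.

For $\xi<x_*$, consider the profile curve which leaves the side $\theta=0$ (case $i=1$) or $\theta=\pi/g$ (case $i=2$) orthogonally at $x=\xi$. It is given by Lemma \ref{wall}. The first expression in \eqref{Q}, valid while the curve is a graph over $\theta$, shows that $Q$ becomes positive. So the curve starts as a graph over $x$. By the second expression, $Q$ is non-decreasing for $x\leq x_*$. Hence $(\theta,\alpha)$ stays in a compact part of $\mathcal{R}$ after its start, and the graph extends up to $x=x_*$. By uniqueness, it never passes through $o$.

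We denote by $\Gamma_i(\xi)\in\mathcal{R}\setminus\{o\}$ the value of $(\theta,\alpha)$ at $x_*$. We denote by $\omega_i(\xi)$ its angle, continued along the solution from an initial value in $(\pi/2,\pi)$ if $i=1$, and in $(-\pi/2,0)$ if $i=2$. Both depend continuously on $\xi$. Their behaviour is described by the next lemma, which we prove in \S 6.

\begin{lem}\label{technical}
For $i=1,2$, the following hold.
\begin{itemize}
\item[(i)] As $\xi\to-\infty$, $\Gamma_i(\xi)\to o$. If, moreover,
\begin{equation}\label{osc}
(m+3)^2<12\,g\,m\,,
\end{equation}
then the number of zeros of $\theta-\theta_*$ in $(\xi,x_*)$ tends to infinity, and $\omega_i(\xi)\to-\infty$.
\item[(ii)] If $k=0$, $g=4$ and $m>15$, then $\omega_1(\xi)<-\pi/2$ and $\omega_2(\xi)<-3\pi/2$ for all sufficiently negative $\xi$.
\item[(iii)] If $k=0$ and $m_1\geq 3$, then $Q(\Gamma_i(\xi))\to 0$ as $\xi\to 0^-$, and $\omega_i(\xi)>-\pi$ for $\xi$ close to $0$.
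\end{itemize}
\end{lem}

Condition \eqref{osc} is the oscillation criterion found in \cite{MORS} for Euclidean profile curves. It holds for $g=2$ if $2\leq m\leq 17$, and for $g=4$ if $4\leq m\leq 41$.

We shall use the following consequence of the Jordan curve theorem: two arcs which cross a strip $[Q_1,Q_2]\times\R$, and whose ends on the two boundary lines are in opposite orders, must meet.

\begin{lem}\label{spiral}
Let $c_1,c_2:[0,\infty)\to\mathcal{R}\setminus\{o\}$ be curves tending to $o$. Suppose that the angle of $c_1$ tends to $-\infty$ and that the angle of $c_2$ is bounded below. Then they meet at points arbitrarily close to $o$.
\end{lem}

\begin{proof}
Fix $Q_1$ close to $Q_o$, and let $Q_1<Q_2<Q_o$. On each curve, take the arc from the last point where $Q=Q_1$ to the first later point where $Q=Q_2$. Lift the two arcs to the strip so that the second starts below the first. For $Q_2$ close enough to $Q_o$, the second ends above the first.
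\end{proof}

\subsection{Proof of Theorem \ref{embedded}}
If a closed embedded example exists, then $\rho>0$ by Theorem \ref{structure}, and $n\neq 3$ by \cite[Theorem 1.3]{MP}.

Conversely, consider any of the above foliations for which \eqref{osc} holds. For $\vartheta$ near $\theta_*$, take the solution of \eqref{ode} with $\theta(0)=\vartheta$ and $\theta'(0)=0$. If $k=0$, this is a regular initial value problem and the solution is even. If $k\geq 1$, then $x=0$ is the third side of $\Delta$, and the solution is given by Lemma \ref{wall}. It is constant for $\vartheta=\theta_*$, so it is defined on $[x_*,0]$ for $\vartheta$ near $\theta_*$. Let $\Gamma_3(\vartheta)\in\mathcal{R}$ be its value at $x_*$.

The curve $\Gamma_3$ is smooth and $\Gamma_3(\theta_*)=o$. Its velocity at $\theta_*$ is non-zero, being the Cauchy datum of a non-trivial solution of the linearised equation. Hence the angle of $\Gamma_3(\vartheta)$ is bounded as $\vartheta\to\theta_*^+$. By Lemmas \ref{technical}(i) and \ref{spiral}, there is a sequence $\xi\to-\infty$ along which $\Gamma_1(\xi)$ lies on $\Gamma_3$.

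For each such $\xi$, the two solutions fit together into a graph over $[\xi,0]$. If $k=0$, we extend it evenly to $[\xi,-\xi]$. We obtain a simple closed profile curve $\gamma$. For $\xi$ negative enough it crosses the meridian $\theta=\theta_*$ more than twice, so it is not an arc of a circle. By Proposition \ref{converse}, $M_\gamma$ is a closed embedded non-CMC biconservative hypersurface.

At the initial point of $\gamma$ we have $\nu=\pm\partial_r$. The form $\ell$ defining the side $\theta=\pi/g$ is a multiple of $\sin r\,\sin(\pi/g-\theta)$. So, by Proposition \ref{profile}(c), $M_\gamma$ has a principal curvature $\pm\cot r$ over that point, where $r=2\arctan e^{\xi}$. This is unbounded as $\xi\to-\infty$, and therefore we obtain infinitely many congruence classes.

Finally, given $n\geq 4$, choose $g=2$, $m_1=m_2=1$ and $k=n-4$. Then \eqref{osc} holds, and $M_\gamma$ consists of the points
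$$(\sin r\cos\theta\,z_1,\ \sin r\sin\theta\,z_2,\ \cos r\,z_3)\,,\qquad z_1,z_2\in\Sp^1,\quad z_3\in\Sp^k,$$
with $(x,\theta)$ on the graph over $[\xi,0]$. The first circle never collapses. The second collapses at one end of the graph, and $\Sp^k$ at the other. Thus $M_\gamma$ is diffeomorphic to $\Sp^1\times\Sp^{k+2}=\Sp^1\times\Sp^{n-2}$. \hfill$\square$

\begin{rem}
Condition \eqref{osc} holds for the inhomogeneous isoparametric hypersurfaces of \cite{FKM} with $g=4$ and multiplicities $(3,4)$. They give, for every $n\geq 16$, embedded examples whose leaves are not orbits. So isoparametric foliations cannot be replaced by group actions in Theorem \ref{structure}.
\end{rem}

\subsection{Proof of Theorem \ref{spheres}}
Let $k=0$, so that $n=m+2$ and \eqref{ode} is invariant under $x\mapsto-x$. Let $\overline{\Gamma}_2$ be the image of $\Gamma_2$ under $\alpha\mapsto-\alpha$. Its angle is $-\omega_2$.

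If $\Gamma_1(\xi)=\overline{\Gamma}_2(\xi')$, then the first solution and the reflection of the second form a graph $\gamma$ over $[\xi,-\xi']$. It joins the two sides of the lune, orthogonally. It is not an arc of a circle, since a circle orthogonal to both sides is a parallel $x={\rm const}$. Thus $M_\gamma$ is a closed embedded non-CMC biconservative hypersurface. A diffeomorphism from $\gamma$ onto $[0,\pi/g]$ which equals $\theta$ near both ends induces a diffeomorphism from $M_\gamma$ onto $\Sp^{m+1}$. So it suffices to intersect $\Gamma_1$ and $\overline{\Gamma}_2$.

For $4\leq n\leq 19$ we use $g=2$, and for even $n$ with $6\leq n\leq 42$ we use $g=4$ and $l=n/2$. In these cases \eqref{osc} holds. By Lemmas \ref{technical}(i) and \ref{spiral}, the two curves meet along a sequence $\xi\to-\infty$. As in the previous proof, this gives infinitely many congruence classes.

Now let $n=2l\geq 44$, $g=4$ and $(m_1,m_2)=(l-2,1)$. Lift $\Gamma_1$ to the strip with angle $\omega_1$, and $\overline{\Gamma}_2$ with angle $-\omega_2-2\pi$. By Lemma \ref{technical}, both lifts run from $Q=0$ to $Q=Q_o$. By part (iii), where $Q$ is close to $0$ the first angle is greater than $-\pi$ and the second is less than $-\pi$. By part (ii), where $Q$ is close to $Q_o$ the first is less than $-\pi/2$ and the second is greater than $-\pi/2$. Hence the two lifts meet. \hfill$\square$

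\section{Proof of Lemma \ref{technical}}

Along a solution of \eqref{ode}, the function $u=\theta-\theta_*$ satisfies the linear equation
\begin{equation}\label{linear}
u''+f\,u'+h\,u=0\,,\qquad f=(1+\theta'^2)\,a'(x)\,,\quad h=-(1+\theta'^2)\,\frac{b'(\theta)}{\theta-\theta_*}\,.
\end{equation}
The coefficients are continuous, and they are close to $a'(x)$ and $g\mu$ when $(\theta,\alpha)$ is close to $o$. We use Jacobi's criterion: if
\begin{equation}\label{form}
\int e^{\int f}\big(\chi'^2-h\,\chi^2\big)\,dx<0
\end{equation}
for some $\chi$ with compact support in an open interval, then $u$ has a zero in that interval. For a fixed $\chi$, inequality \eqref{form} persists under small uniform perturbations of $f$ and $h$.

The zeros of $u$ correspond to $\omega\in\pi/2+\pi\mathbb{Z}$. Since $u'=\tan\alpha$, the angle $\omega$ crosses these values only downwards. Consequently, if $u$ has at least $j\geq 1$ zeros in $(\xi,x_*)$, then
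\begin{equation}\label{count}
\omega_1(\xi)<\frac{3\pi}{2}-j\pi\quad\text{in case }i=1\,,\qquad\omega_2(\xi)<\frac{\pi}{2}-j\pi\quad\text{in case }i=2\,.
\end{equation}

\subsection{Part (i)}
The function $a'(x)$ is analytic in $e^{2x}$ near $0$, where it takes the value $\mu+1$. After translating $x$ by $\xi$, we can therefore regard $e^{2\xi}$ as a parameter in Lemma \ref{wall}. As $\xi\to-\infty$, the translated solution converges on compact sets to the solution which leaves the same side for the autonomous equation with $a'\equiv\mu+1$.

Along this limit solution, $Q$ is non-decreasing, so $(\theta,\alpha)$ remains in a compact part of $\mathcal{R}$. By \eqref{Q} and LaSalle's principle, its limit set is an invariant subset of $\{\alpha=0\}$, that is, $\{o\}$. Hence, given $\varepsilon>0$, there is $R$ such that $Q>Q_o-\varepsilon$ at $x=\xi+R$ for all sufficiently negative $\xi$. By monotonicity,
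\begin{equation}\label{close}
Q>Q_o-\varepsilon\qquad\text{on }[\xi+R,x_*]\,.
\end{equation}
This proves that $\Gamma_i(\xi)\to o$.

Condition \eqref{osc} is $(\mu+1)^2<4g\mu$, which says that $u''+(\mu+1)u'+g\mu u=0$ is oscillatory. For these constant coefficients, \eqref{form} thus holds for some $\chi$ supported in an interval of length $R_o$, and for all its translates. Take $\varepsilon$ small and $R$ large. By \eqref{close}, the coefficients of \eqref{linear} are as close as we wish to $\mu+1$ and $g\mu$ on $[\xi+R,-R]$. So $u$ vanishes in every subinterval of length $R_o$. The number of zeros tends to infinity, and \eqref{count} completes the proof.

\subsection{Part (ii)}
Here $e^a=\cosh^{-(\mu+1)}x$, $\mu>5$ and $g\mu=4\mu$. A direct computation shows that
$$\chi_o=\sinh^3x-\frac{3}{\mu-3}\sinh x\qquad\text{satisfies}\qquad(e^a\chi_o')'+3(\mu-2)\,e^a\chi_o=0\,.$$
This function vanishes at $0$ and at a point $x_1<0$. Since $\mu+1>6$, the function $e^a(\chi_o^2+\chi_o'^2)$ decays exponentially at $-\infty$. Integrating by parts, on each of the intervals $(-\infty,x_1)$ and $(x_1,0)$ we get
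$$\int e^a\big(\chi_o'^2-4\mu\,\chi_o^2\big)\,dx=-(\mu+6)\int e^a\chi_o^2\,dx<0\,.$$
Cutting off $\chi_o$, we obtain a compactly supported function in each interval for which the integral on the left is still negative. By \eqref{close}, $f\to a'$ and $h\to 4\mu$ uniformly on compact subsets of $(-\infty,0]$ as $\xi\to-\infty$. Hence $u$ has a zero in each of the two intervals for all sufficiently negative $\xi$. The claim follows from \eqref{count} with $j=2$.

\subsection{Part (iii)}
For $\xi=0$, the curve given by Lemma \ref{wall} is the equator $x=0$. By analytic dependence, there is $\delta>0$ with the following property. For all $\xi<0$ close to $0$, and while $\theta$ is within $\delta$ of its initial value, the curve is a graph over $\theta$ with $x\leq\xi/2$ and $\lvert\sin\alpha\rvert\geq 1/2$. Since $a'=-(\mu+1)\tanh x$, equation \eqref{Q} gives $Q\geq c\lvert\xi\rvert$ at the end of this initial piece, with $c>0$ independent of $\xi$. By monotonicity, this bound holds up to $x=0$.

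On the remaining piece, therefore, $e^{-b}\lvert\theta'\rvert=\lvert\sin\alpha\rvert/Q\leq 1/(c\lvert\xi\rvert)$. As $x$ varies by at most $\lvert\xi\rvert$, we obtain
$$\int e^{-b(\theta)}\,\lvert d\theta\rvert\leq\frac1c\,.$$
This estimate has two consequences. First, $e^{-b}$ is not integrable at $\theta=0$, because $m_1\geq 3$. So $\theta\geq\delta'$ on this piece, with $\delta'>0$ independent of $\xi$. Second, the total variation of $\theta$ is bounded independently of $\xi$. Since $0\leq a'\leq(\mu+1)\lvert\xi\rvert$, equation \eqref{Q} gives $Q\leq c'\lvert\xi\rvert$ on $(\xi,0]$. In particular, $Q(\Gamma_i(\xi))\to 0$.

Finally, if $\omega$ reached $-\pi$, there would be a point of the remaining piece with $\alpha=0$ and $\delta'\leq\theta<\theta_*$. At that point, $e^{b(\delta')}\leq e^{b(\theta)}=Q\leq c'\lvert\xi\rvert$, which is impossible for $\xi$ close to $0$. Hence $\omega_i(\xi)>-\pi$, and Lemma \ref{technical} is proved. \hfill$\square$

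\end{document}
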